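# Reconstructing bounded-degree networks with $n^{6/5+o(1)}$ distance queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every connected $n$-vertex graph of bounded degree can be reconstructed with $n^{6/5+o(1)}$ distance queries in expectation. The best previous bound was $n^{4/3+o(1)}$. We also give a deterministic algorithm that uses $n^{1+o(1)}\min\{D,\sqrt n\}$ queries, where $D$ is the diameter. This is almost linear for all bounded-degree graphs of diameter $n^{o(1)}$, including all expanders. Finally, we answer a question of Sen and Muralidhara about graphs of unrestricted degree. With single-source distance queries, every randomized discovery algorithm has competitive ratio $\Omega(\sqrt n/\log n)$.

## 1. Introduction

Let $G=(V,E)$ be a connected, undirected, unweighted graph with $n$ known vertices and unknown edges. A basic question in network discovery is how much harder it is to *discover* $G$ from distance measurements than to *verify* a correct map of it [6, 8, 9, 13]. We study this question in the two standard distance models.

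### Pair queries

A query $(u,v)$ returns the distance $d(u,v)$. Without a degree bound, reconstruction needs $\Omega(n^2)$ queries [12], so one assumes a known upper bound $\Delta$ on the degrees. For bounded $\Delta$, the following was known.

- Mathieu and Zhou [10] gave a randomized reconstruction algorithm with $\tilde O(n^{3/2})$ queries. Buraczewski and Gawrychowski [7] recently improved this to $n^{4/3+o(1)}$.
- The best lower bound is $\Omega(n\log n)$, due to Bastide and Groenland [4].
- Kannan, Mathieu and Zhou [9] showed that verification takes only $n^{1+o(1)}$ queries. They asked whether reconstruction is also near-linear.
- Near-linear reconstruction is possible for special classes, including chordal and outerplanar graphs [9], graphs of bounded treelength [5], and random regular graphs [11].

In the following two theorems, $\xi$ denotes a factor $\exp\big(O(\sqrt{\log n\cdot\log(\Delta\log n)})\big)$. It is $n^{o(1)}$ whenever $\Delta=n^{o(1)}$.

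**Theorem 1.** *There is a Las Vegas algorithm that reconstructs every connected graph of maximum degree at most $\Delta$ with at most $\xi\, n^{6/5}$ queries in expectation.*

**Theorem 2.** *There is a deterministic algorithm that reconstructs every connected graph of maximum degree at most $\Delta$ and diameter $D$ with at most $\xi\, n\min\{D,\sqrt n\}$ queries. It does not need to know $D$.*

Both algorithms run in polynomial time. Theorem 2 answers the question of Kannan, Mathieu and Zhou, up to a factor $n^{o(1)}$, for every graph of diameter $n^{o(1)}$. It also appears to be the first deterministic subquadratic bound for general bounded-degree graphs. For arbitrary diameter, whether $n^{1+o(1)}$ queries suffice remains open.

### Single-source queries

Here a query $v$ returns the distances from $v$ to all vertices, and degrees are unrestricted. An algorithm is compared with $\mathrm{OPT}(G)$, the least number of queries whose answers determine $G$.

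Erlebach, Hall, Hoffmann and Mihalák [8] gave a randomized $O(\sqrt{n\log n})$-competitive algorithm. They proved lower bounds of $\Omega(\sqrt n)$ for deterministic algorithms and $\Omega(\log n)$ for randomized ones. Sen and Muralidhara [13] obtained ratio $O(\log^2 n)$ with the stronger layered-graph queries, and asked whether a polylogarithmic ratio is possible with distance queries. It is not.

**Theorem 3.** *For infinitely many $n$, every randomized algorithm using single-source distance queries has competitive ratio $\Omega(\sqrt n/\log n)$, even if it may err with probability $1/3$.*

### Method and credit

As in [7, 9], we cover the edges by vertex sets called cells, and repeatedly split the cells. The difficulty is that a vertex whose distances split a cell may lie far outside it.

We find such a vertex by *local search*: we walk through $G$, decreasing the radius needed to capture a fixed share of the cell. Any local minimum splits the cell. A walk has at most $D$ steps, which leads to Theorem 2.

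For Theorem 1, we group the vertices into pieces of small radius and precompute starting points from one representative per piece. The part of a cell that is concentrated in few pieces is handled separately. For the remaining part, all but a few steps of each walk stay inside a small set of vertices. Many walks share this set, and it is explored only once.

Several ingredients come from earlier work. Buraczewski and Gawrychowski [7] used covers of small overlap to find neighbours. They also used the idea of subsampling candidate landmarks and exploring the leftover vertices with large clusters. Lemma 4 is a version of the landmark selection in [7, 10, 14]. Lemma 2 is ball growing in the style of Awerbuch and Peleg [3]. Star-shaped sets were used for reconstruction in [1], and starting a local search from the best of many probes goes back to Aldous [2].

## 2. Notation and covers

Assume that $n$ is large and $3\le\Delta\le n$. Put
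$$\ell=\lceil\log_2 n\rceil,\qquad \Lambda=\Delta\ell,\qquad k=\Big\lceil\sqrt{\log n/\log\Lambda}\Big\rceil,\qquad s=\Lambda^k .$$
Then $s^k\ge n$, and every fixed power of $s$ has the form $\xi$. We write $f\lesssim g$ if $f\le s^{O(1)}g$ with an absolute constant in the exponent. In particular, $\Lambda^{O(k)}\lesssim1$.

"With high probability" (w.h.p.) means with probability at least $1-n^{-C}$, for a constant $C$ as large as we wish. We use polynomially many such events, so a union bound applies to all of them.

Let $B(z,\rho)=\{v:d(z,v)\le\rho\}$. Put $b=2\Delta^3$, so that $|B(z,3)|\le b$.

A *cover* of $U\subseteq V$ is a family of subsets of $U$, called *cells*, such that every edge of $G[U]$ has both ends in some cell. The *ply* of a family is the largest number of its sets that contain one vertex.

Suppose we have a cover of $V$ with ply $\lesssim1$ and cells of size at most $m$. We can find the neighbours of any vertex by querying it against all cells that contain it. Hence
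$$\text{for any } z,\text{ the set } B(z,3) \text{ can be found with } \lesssim m \text{ queries.}\tag{1}$$

All our covers come from the following *carving process*. Start with the remaining set $R=U$ and weights $w(v)=1$. For $\lambda\ge1$, a *$\lambda$-cut* is a pair $\emptyset\ne C\subseteq C^+\subseteq R$ with $w(C^+)\le\lambda w(C)$. To perform the cut:

- output $C^+$ as a cell;
- delete $C$ from $R$;
- multiply the weights in $C^+\setminus C$ by $1+1/(2\lambda)$.

**Lemma 1.** *Each $\lambda$-cut decreases $w(R)$ by at least $w(C)/2$. The cells output by any sequence of $\lambda$-cuts have ply $O(\lambda\log n)$.*

*Proof.* A cut removes weight $w(C)$ and adds at most $w(C^+)/(2\lambda)\le w(C)/2$. So all weights stay in $[1,n]$. Whenever a vertex is output, it is either deleted or has its weight multiplied by $1+1/(2\lambda)$. The latter can happen only $O(\lambda\log n)$ times. ∎

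**Lemma 2.** *Let $J$ be a known graph on $U$ that contains $G[U]$, and let $\lambda\ge2$. Without queries, one can find a cover of $U$ of ply $O(\lambda\log n)$ in which every cell has a member, its* centre*, within $J$-distance $1+\log_\lambda n$ of all its members.*

*Proof.* While $R\neq\emptyset$, pick $c\in R$. Let $C_j$ be the set of vertices of $R$ within $J$-distance $j$ of $c$. Since $1\le w(C_j)\le n$, some $j\le\log_\lambda n$ satisfies $w(C_{j+1})\le\lambda w(C_j)$. Perform the cut $(C_j,C_{j+1})$.

When the first endpoint of an edge of $G[U]$ is deleted, both endpoints lie in the cell that is output. Lemma 1 bounds the ply. ∎

## 3. Splitting a cell by local search

Let $m\ge m_0:=8(2b+1)^2s^3$, and put
$$t=\frac{m}{(2b+1)s}.$$
Then $t\ge2$, $m/t\lesssim1$ and $m_0\lesssim1$.

The procedure SPLIT takes a set $U$ with $|U|\le m$, a partition of $U$ into *pieces*, and an integer $p\ge1$. It runs the carving process on $U$. It also maintains a growing set $Z\subseteq U$ of *marked* vertices, initially empty. Throughout, $Q$ denotes $R\setminus Z$.

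### Estimating weights

SPLIT uses a measure $\hat w$ on $Q$, of total mass $w(Q)$, such that every ball $B$ satisfies
$$\hat w(B)\ge t\ \Rightarrow\ w(Q\cap B)\ge t/2,\qquad \hat w(B)<t\ \Rightarrow\ w(Q\cap B)\le2t.\tag{2}$$
When $w(Q)>2t$, define
$$F(z)=\min\{\rho\in\mathbb Z_{\ge0}:\hat w(B(z,\rho))\ge t\}.$$
Note that $|F(z)-F(z')|\le d(z,z')$. We use two choices of $\hat w$.

- **Exact version.** Take $\hat w=w|_Q$. Evaluating $F(z)$ costs at most $m$ queries.
- **Sampled version.** Draw $M=\Theta((m/t)\log n)$ independent samples from $Q$ with probabilities proportional to $w$, and give each sample mass $w(Q)/M$. Evaluating $F(z)$ costs $M\lesssim1$ queries.

In the sampled version, mass $t$ corresponds to at least $Mt/m=\Theta(\log n)$ samples. Chernoff bounds and a union bound over the at most $n^2$ balls therefore give (2) w.h.p.

### The procedure

While $w(R)>3t$, do the following.

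1. For every piece $P$ with $w(P\cap Q)\ge t/(2p)$, mark all of $P\cap Q$.
2. If now $w(Q)\le2t$, choose an inclusion-minimal $C\subseteq R\cap Z$ with $w(C)\ge t/2$. Perform the cut $(C,\,C\cup Q)$ and begin the next iteration.
3. Otherwise choose a fresh $\hat w$ and perform a *walk*. Start at a vertex $z$ specified by the caller. While some $z'\in B(z,3)$ has $F(z')<F(z)$, move to $z'$.
4. Let $z$ be the final vertex and put $\rho=F(z)$. Query $z$ against $R$, and put $Z'=R\cap Z\cap B(z,\rho+1)$.
   - (a) If $w(Z')\le t$, perform the cut $\big(Q\cap B(z,\rho),\ R\cap B(z,\rho+1)\big)$.
   - (b) Otherwise choose an inclusion-minimal $C\subseteq Z'$ with $w(C)\ge t/2$. Perform the cut $\big(C,\ C\cup(Q\cap B(z,\rho+2))\big)$.

When the loop ends, output $R$ as a last cell.

**Lemma 3.** *Assume that (2) always holds. Then:*

1. *SPLIT performs $\lesssim1$ walks, and makes $\lesssim m$ queries outside the walks.*
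2. *Its cells have size at most $m/s$ and ply $O(\Delta^3\log n)$.*
3. *Every edge of $G[U]$ lies in a cell or has both ends in the final set $Z$.*
4. *The final set $Z$ meets at most $8p(m/t)^2$ pieces.*
5. *During a walk, for every $z\in V$, the set $U\cap B(z,F(z))$ meets more than $p$ pieces.*

*Proof.* After step 1, every piece $P$ has $w(P\cap Q)<t/(2p)$. By (2), $w(Q\cap B(z,F(z)))\ge t/2$. This proves assertion 5, and shows that $F\ge1$ everywhere.

At the end of a walk, every $z'\in B(z,3)$ has $F(z')\ge\rho$. By (2), $w(Q\cap B(z',\rho-1))\le2t$. Since $\rho\ge1$, these at most $b$ balls cover $B(z,\rho+2)$. Therefore
$$w(Q\cap B(z,\rho+2))\le2bt.\tag{3}$$

The set $C$ in step 2 exists because $w(R\cap Z)>t$. By (2) and (3), every cut has
$$w(C)\ge t/2,\qquad w(C^+\setminus C)\le(2b+1)t.$$
So every cut is a $(4b+3)$-cut. Lemma 1 gives the ply bound and shows that there are at most $4m/t\lesssim1$ iterations. This proves assertion 1. Each iteration marks vertices in at most $2pm/t$ pieces, which proves assertion 4.

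All weights are at least 1. In case 4(a), this gives $|C^+|\le w(C^+)\le(2b+1)t$. In the other two cases, minimality gives $|C|<t/2+1\le t$, and $|C^+\setminus C|\le2bt$. The last cell has size at most $3t$. Since $(2b+1)t=m/s$, assertion 2 follows.

Finally, let $uv$ be an edge of $G[U]$ whose ends are not both in the final $Z$. If neither end is ever deleted, the edge lies in the last cell. Otherwise consider the first cut that deletes an end, say $u$. At that moment $v\in R$.

- In case 4(a), $v\in B(z,\rho+1)$, so $v\in C^+$.
- In step 2 and case 4(b), $u$ is marked, so $v\in Q$. In case 4(b), also $v\in B(z,\rho+2)$. So again $v\in C^+$.

This proves assertion 3. ∎

By *plain SPLIT* we mean SPLIT with singleton pieces and $p=1$, with $Z$ output as one more cell. Here $|Z|\le8(m/t)^2\le m/s$, by the choice of $m_0$. So plain SPLIT returns a cover of $U$ with cells of size at most $m/s$ and ply $O(\Delta^3\log n)$.

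## 4. Stages, and the proof of Theorem 2

Both algorithms work in *stages*, with parameters $m=n,\ n/s,\ n/s^2,\dots$

A stage starts with a cover of $V$ whose cells have size at most $m$. Call a set *big* if it has more than $m/s$ vertices. The stage replaces each big cell by a cover of that cell with ply $\Lambda^{O(1)}$ and no big cells. All walks in the stage apply (1) to the cover with which the stage started.

There are at most $k$ stages. So if the initial ply is $\lesssim1$, the ply remains $\lesssim1$ throughout. Counting incidences gives:
$$\text{a family of ply}\lesssim1\text{ contains}\lesssim n/m\text{ big sets.}\tag{4}$$

After the last stage we query all pairs inside each cell, which reveals $E$. If the cells then have size at most $m$, this costs $\lesssim nm$ queries.

**Proof of Theorem 2.** Start with the cover $\{V\}$. While $m\ge m_0$, apply the exact version of plain SPLIT to every big cell. By (1), each vertex visited by a walk costs $\lesssim m$ queries. If every walk makes at most $T$ moves, then (4) shows that a stage costs $\lesssim n(T+1)$. The final search costs $\lesssim n$.

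It remains to choose the starting points. At the outset, query one vertex $v_0$ against $V$. Its eccentricity lies between $D/2$ and $D$.

If the eccentricity is at most $\sqrt n$, start the walks anywhere. The function $F$ is integer-valued, is at most $D$, and decreases at each move. So $T\le D\le2\sqrt n$.

Otherwise $D>\sqrt n$. Put $h=\lceil\sqrt n\rceil$ and divide the vertices into $h$ classes according to $d(v_0,\cdot)$ modulo $h$. Let $N$ consist of $v_0$ and a smallest class. Then $|N|\le1+\sqrt n$. Following a shortest path towards $v_0$ shows that every vertex is within distance $h$ of $N$.

Query $N\times V$ once, at cost $O(n^{3/2})$. Start each walk at a vertex of $N$ that minimizes $F$. Since $F$ is 1-Lipschitz, the starting value is at most $\min_VF+h$. So $T\le h$. ∎

## 5. Landmarks and pieces

Theorem 1 needs two sampling tools.

Fix a nonempty set $X\subseteq V$. Given a nonempty set $A\subseteq V$ of *landmarks*, the *cluster* of a vertex $z\in V$ is
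$$\mathrm{Cl}(z)=\{x\in X:d(z,x)<d(A,x)\}.$$
Adding landmarks can only shrink clusters.

**Lemma 4.** *Let $1\le K\le n$ and $1/n\le\varphi\le1$. W.h.p., using $\lesssim K(|X|+\varphi n)$ queries, one can find a nonempty set $A$ of size $\lesssim K$, together with all distances between $A$ and $X$, such that $\lesssim K/\varphi$ vertices $z$ have $|\mathrm{Cl}(z)|>|X|/K$. If $\varphi=1$, there are no such vertices.*

*Proof.* Start with one arbitrary landmark and with $W_0=V$. Every landmark is queried against $X$ when it is added. For $i=0,\dots,\ell$, put $\varphi_i=\varphi2^{i-\ell}$ and do the following.

- Select each vertex independently with probability $\varphi_i$. Add the selected vertices that lie in $W_i$ to $A$.
- Draw a fresh uniform sample of $\Theta(K\log n)$ elements of $X$. Define $W_{i+1}$ as the set of $z\in W_i$ whose current cluster contains at least a $1/(2K)$ fraction of the sample.

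We do not compute the sets $W_i$. We test membership only for selected vertices, by querying them against the earlier samples. Each test costs $\lesssim K$ queries, and w.h.p. there are $\lesssim\varphi n$ tests.

W.h.p. the following hold at the end of each round $i$.

- (i) Every $z\in W_{i+1}$ has $|\mathrm{Cl}(z)|\ge|X|/(4K)$.
- (ii) Every $z\in W_i\setminus W_{i+1}$ has $|\mathrm{Cl}(z)|\le|X|/K$.
- (iii) Every $x\in X$ lies in the clusters of only $O(\varphi_i^{-1}\log n)$ vertices of $W_i$.

Statements (i) and (ii) are Chernoff bounds. For (iii), order $W_i$ by distance from $x$. Only vertices that precede the first selected vertex can have $x$ in their cluster.

Counting the pairs $(z,x)$ with $z\in W_{i+1}$ and $x\in\mathrm{Cl}(z)$, statements (i) and (iii) give
$$|W_{i+1}|=O(K\varphi_i^{-1}\log n).$$
Since $\varphi_{i+1}=2\varphi_i$ and $\varphi_0|W_0|\le1$, each round adds $O(K\log n)$ landmarks w.h.p. This bounds $|A|$ and the number of queries.

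By (ii), every vertex whose final cluster is larger than $|X|/K$ lies in $W_{\ell+1}$, and $|W_{\ell+1}|\lesssim K/\varphi$. If $\varphi=1$, all vertices of $W_\ell$ become landmarks, so their clusters are empty. ∎

Call $Y\subseteq V$ *star-shaped from $a\in Y$* if every shortest path from $a$ to a vertex of $Y$ stays in $Y$.

**Lemma 5.** *Let $Y$ be star-shaped from $a$, and let $h\ge4$. W.h.p., using $\lesssim|Y|$ queries, one can partition $Y$ into $\lesssim1+|Y|/h$ pieces and choose in each piece a representative within distance $h$ of all its members.*

*Proof.* If $|Y|\le h$, make $Y$ one piece with representative $a$. Otherwise query $a$ against $Y$, and for $z\in Y$ define
$$Y[z]=\{v\in Y:d(a,v)=d(a,z)+d(z,v)\}.$$

The set $Y[z]$ is star-shaped from $z$, because a shortest path from $z$ to $v\in Y[z]$ extends to a shortest path from $a$ to $v$. For $z\ne a$, the set $Y\setminus Y[z]$ is star-shaped from $a$. Indeed, if a shortest path from $a$ to $v\in Y$ meets $Y[z]$, then $v\in Y[z]$.

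Let $z_0$ be a vertex farthest from $a$ among those with $|Y[z_0]|>|Y|/2$. Consider the neighbours $z\in Y$ of $z_0$ that are farther from $a$. Their sets $Y[z]$ cover $Y[z_0]\setminus\{z_0\}$, so one of them satisfies
$$\frac1{4\Delta}\le\frac{|Y[z]|}{|Y|}\le\frac12 .$$

Query $O(\Delta^2\log n)$ uniformly random elements of $Y$ against all of $Y$. W.h.p. this estimates every ratio $|Y[z]|/|Y|$ to within $1/(16\Delta)$. So we can find a vertex $z$ whose ratio lies in $[1/(8\Delta),\,3/4]$. Recurse on $Y[z]$ and on $Y\setminus Y[z]$.

The recursion has depth $O(\Delta\log n)$, and each level costs $\lesssim|Y|$ queries. If any split takes place, every final piece has at least $h/(8\Delta)$ vertices. ∎

## 6. Proof of Theorem 1

Put $L=\lceil n^{1/5}\rceil$. We show that w.h.p. the algorithm below makes $\lesssim nL$ queries.

### 6.1 Regions and the initial cover

Apply Lemma 4 with $X=V$, $K=L$ and $\varphi=1$. This costs $\lesssim nL$ queries. It gives a set $A_0$ of $\lesssim L$ landmarks for which every cluster has size at most $n/L$.

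For each $a\in A_0$, define the *region*
$$Y_a=\{v:d(a,v)\le d(A_0,v)+2k+2\}.$$

The region $Y_a$ is star-shaped from $a$. Indeed, if $u$ lies on a shortest path from $a$ to $v\in Y_a$, then
$$d(a,u)=d(a,v)-d(u,v)\le d(A_0,v)-d(u,v)+2k+2\le d(A_0,u)+2k+2.$$

Next suppose that $v\in Y_a$ and $d(a,v)\ge2k+3$. Then $v$ lies in the cluster of the vertex at distance $2k+3$ from $a$ on a shortest path to $v$. Hence
$$|Y_a|\le|B(a,2k+3)|\,(1+n/L)\lesssim L^4 .$$

Join $u$ and $v$ in a graph $J_0$ if $|d(a,u)-d(a,v)|\le1$ for all $a\in A_0$. This graph is known and contains $G$. Apply Lemma 2 to $J_0$ with $\lambda=s$. The result is the initial cover, and its ply is $\lesssim1$.

Consider a cell of this cover with centre $c$, and let $a\in A_0$ be nearest to $c$. Every member $v$ of the cell is within $J_0$-distance $k+1$ of $c$, so
$$d(a,v)\le d(A_0,c)+k+1\le d(A_0,v)+2k+2 .$$
Thus the cell lies in $Y_a$, which we call its *home region*. Cells derived from it later inherit this home.

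Apply Lemma 5 twice to each region $Y$.

- With $h=L$ we obtain the *pieces of $Y$*. Let $X_Y$ be the set of their representatives, so $|X_Y|\lesssim L^3$. Write $\bar v$ for the representative of $v\in Y$. Then $d(v,\bar v)\le L$.
- With $h=L^2$ we obtain a set $N_Y$ of $\lesssim L^2$ representatives. Every vertex of $Y$ is within distance $L^2$ of $N_Y$.

Query $N_Y\times X_Y$. The cost is $\lesssim L^5\lesssim n$ per region, and so $\lesssim nL$ in total.

### 6.2 One stage

We run stages as in Section 4 while $m\ge\max\{L,m_0\}$, always using the sampled version of SPLIT. The final search then costs $\lesssim nL$. Fix a stage, and put
$$K=\sqrt{n/m}\le L^2,\qquad \gamma=(2L+1)(\ell+1)\lesssim L .$$

**Landmarks.** For each region $Y$, apply Lemma 4 with $X=X_Y$, this value of $K$, and $\varphi=1/K$. This costs $\lesssim KL^3+n\lesssim n$ queries per region. Add $N_Y$ to the resulting landmarks, and call the union $A_Y$.

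Put $p_Y=\lceil|X_Y|/K\rceil$. Call a vertex $z\in V$ *heavy for $Y$* if more than $p_Y$ representatives $x\in X_Y$ satisfy $d(z,x)<d(A_Y,x)$. The algorithm does not need to identify the heavy vertices. We have
$$\#\{z:z\text{ is heavy for }Y\}\lesssim K^2=n/m,\tag{5}$$
$$p_Y^2\lesssim1+L^6m/n\lesssim Lm,\tag{6}$$
$$d(A_Y,x)\le L^2\quad\text{for all }x\in X_Y.\tag{7}$$

Each big cell $U$, with home region $Y$, is now processed in three steps. Any cell produced along the way that is not big goes directly into the new cover.

**Step A: align the cell with the landmarks.** Join $u,v\in U$ in a graph $J_1$ if
$$|d(a,\bar u)-d(a,\bar v)|\le2L+1\quad\text{for all }a\in A_Y.$$
This graph is known. It contains $G[U]$, because $d(\bar u,\bar v)\le2L+1$ for every edge $uv$. Apply Lemma 2 to $J_1$ with $\lambda=2$.

**Step B: split.** Let $U'$ be a big cell from Step A, with centre $c$. Let $a\in A_Y$ be nearest to $\bar c$. Run SPLIT on $U'$, using the pieces of $Y$ restricted to $U'$ and $p=p_Y$. Start every walk at $a$. The resulting cells cover all edges of $G[U']$ except possibly those inside the marked set $Z$.

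**Step C: cover the marked set.** Query all pairs of representatives of the pieces that meet $Z$. Join $u,v\in Z$ in a graph $J_2$ if $d(\bar u,\bar v)\le2L+1$. This graph contains $G[Z]$. Apply Lemma 2 to $J_2$ with $\lambda=2$. Run plain SPLIT on each resulting big cell, starting every walk at the centre of that cell.

By Lemmas 2 and 3, these steps produce a cover of $U$ with ply $\Lambda^{O(1)}$ and no big cells, as a stage requires.

Over the whole stage, each intermediate family of sets has ply $\lesssim1$. So by (4), the stage makes $\lesssim n/m$ calls to SPLIT and performs $\lesssim n/m$ walks.

### 6.3 The walks of Step B

**Lemma 6.** *A walk in Step B visits $\lesssim L^2$ vertices. All but $\lesssim L$ of them are heavy for the home region $Y$.*

*Proof.* Put $r=d(a,\bar c)=d(A_Y,\bar c)$. By (7), $r\le L^2$.

Every $v\in U'$ is within $J_1$-distance $\ell+1$ of $c$. So the distances from $\bar v$ and from $\bar c$ to any landmark in $A_Y$ differ by at most $\gamma$. Therefore
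$$d(a,v)\le r+\gamma+L,\qquad d(A_Y,\bar v)\ge r-\gamma.\tag{8}$$

The first inequality gives $F(a)\le r+\gamma+L\lesssim L^2$. Since $F$ decreases at each move, this bounds the length of the walk.

Now suppose that $F(z)<r-\gamma-L$. By the second inequality in (8), every $v\in U'\cap B(z,F(z))$ satisfies
$$d(z,\bar v)\le F(z)+L<r-\gamma\le d(A_Y,\bar v).$$
By Lemma 3(5), these vertices $v$ have more than $p_Y$ distinct representatives. So $z$ is heavy for $Y$.

It follows that the non-heavy vertices of the walk have distinct integer $F$-values in $[r-\gamma-L,\ r+\gamma+L]$. There are at most $2\gamma+2L+1\lesssim L$ such values. ∎

### 6.4 Counting the queries

At each vertex $z$ it visits, a walk finds $B(z,3)$ and evaluates $F$ on that ball. Finding the ball costs $\lesssim m$ queries by (1), and the evaluations cost $\lesssim1$. **The algorithm stores every ball it finds and never pays for it again.** The costs of a stage are as follows.

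1. *Landmarks.* There are $\lesssim L$ regions, each costing $\lesssim n$. The total is $\lesssim nL$.
2. *Queries of SPLIT outside walks.* By Lemma 3(1), these cost $\lesssim(n/m)\cdot m=n$.
3. *Evaluations of $F$ in Step B.* By Lemma 6, these cost $\lesssim(n/m)L^2\le nL$, because $m\ge L$.
4. *Balls around non-heavy vertices in Step B.* By Lemma 6, these cost $\lesssim(n/m)\cdot L\cdot m=nL$.
5. *Balls around heavy vertices in Step B.* By (5), only $\lesssim L\cdot n/m$ vertices are heavy for some region. Each ball is paid for once, so these cost $\lesssim nL$.
6. *Pairs of representatives in Step C.* By Lemma 3(4), each marked set meets $\lesssim p_Y$ pieces. By (6), these queries cost $\lesssim(n/m)\cdot Lm=nL$.
7. *Walks in Step C.* Let $v$ belong to a cell with centre $c$. Then $d(\bar c,\bar v)\le\gamma$, so $d(c,v)\le\gamma+2L$. Thus $F(c)\lesssim L$, and these walks cost $\lesssim(n/m)\cdot L\cdot m=nL$.

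There are at most $k\lesssim1$ stages. So w.h.p. the whole algorithm makes $\lesssim nL\lesssim n^{6/5}$ queries.

To obtain a Las Vegas algorithm, restart whenever this budget is exceeded or an inaccurate sample makes a step impossible. The proofs that our families cover all edges use only the triangle inequality and the bound $d(v,\bar v)\le L$. That bound holds whatever the samples are, because every piece is star-shaped from its representative and has at most $L$ vertices.

So every completed run outputs exactly $E$, and the expected number of runs is $O(1)$. This proves Theorem 1. ∎

## 7. Proof of Theorem 3

In this section queries are single-source, and the notation is independent of the earlier sections.

### The graphs

Let $q$ be large. Choose a family $\mathcal S$ of $O(\log q)$ subsets of $[q]$, each of size at least 2, with the following property. For all disjoint $P,N\subseteq[q]$ of size at most 3, some $S\in\mathcal S$ contains $P$ and avoids $N$. Independent uniformly random subsets have this property with positive probability, by a union bound.

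The graph $G_0$ has vertices $x_j,x'_j,c_j$ for each $j\in[q]$, and vertices $y_e,y'_e$ for each two-element set $e\subseteq[q]$. The edges among these vertices are:

- $x_jy_e$ and $x'_jy'_e$ whenever $j\in e$;
- $c_jx_j$ and $c_jx'_j$ for all $j$;
- the *rungs* $x_jx'_j$ for all $j$.

There are also $O(\log q)$ further vertices, called *probes*:

- $\tau$, adjacent to every $y_e$, and $\tau'$, adjacent to every $y'_e$;
- $o$, adjacent to $\tau$, $\tau'$ and every $c_j$;
- $g_S$ for each $S\in\mathcal S$, adjacent to $c_j$ for all $j\in S$;
- $h_S$ for each $S\in\mathcal S$, adjacent to $y_e$ and $y'_e$ for all $e\subseteq S$.

Thus $n=\Theta(q^2)$. For $i\in[q]$, let $G_i$ be $G_0$ without the rung $x_ix'_i$. Exchanging each primed vertex with its unprimed partner is an automorphism of $G_i$, which we call the *mirror*.

The following distances hold in $G_i$, as do their mirror images.

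| Source | Distances |
|---|---|
| $\tau$ | $1$ to $y_e$; $2$ to $x_j$; $3$ to $x'_j$ and to $y'_e$ |
| $g_S$ | $1$ to $c_j$ and $2$ to $x_j$ if $j\in S$; otherwise $3$ and $4$ |
| $g_S$ | $3$ to $y_e$ if $e\cap S\neq\emptyset$, otherwise $4$; $3$ to $\tau$; at least $4$ to each $h_{S'}$ |
| $h_S$ | $1$ to $y_e$ if $e\subseteq S$, otherwise $3$ |

### Verification is cheap

We claim that querying the probes and $x_i$ determines $G_i$, so that $\mathrm{OPT}(G_i)=O(\log q)$. All pairs that contain a queried vertex are determined directly. This includes the missing rung.

Two vertices cannot be adjacent if their distances from some source differ by at least 2. With a suitable choice of $S$, this excludes all remaining non-edges of $G_i$. Up to the mirror:

- $g_S$ excludes $c_jc_l$, $c_jx_l$, $x_jx_l$ and $x_jx'_l$ for $j\ne l$;
- $g_S$ excludes all pairs $c_jy_e$, and the pairs $x_jy_e$ with $j\notin e$;
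- $h_S$ excludes $y_ey_f$;
- $\tau$ excludes $y_ex'_j$ and $y_ey'_f$.

So every graph consistent with the answers is a subgraph of $G_i$.

A vertex at distance $r\ge1$ from a source must have a neighbour at distance $r-1$. If it has only one such neighbour in $G_i$, that edge is forced. This forces all remaining edges. Up to the mirror:

- The edge $c_jx_j$ is forced by $g_S$ with $j\in S$.
- The edge $x_jy_{\{j,l\}}$ is forced by $g_S$ with $j\in S$ and $l\notin S$.
- The rung $x_lx'_l$, for $l\ne i$, is forced by $x_i$.

For the last item, the vertices at distance 2 from $x_i$ are $x'_i$, the other vertices $x_j$, and some probes. So $x'_l$ is at distance 3, and $x_l$ is its only neighbour at distance 2. This proves the claim.

### Discovery is expensive

Let $v$ be a vertex outside $\{x_i,x'_i\}\cup\{y_e,y'_e:i\in e\}$. We claim that in $G_i$ the distances from $v$ to $x_i$ and to $x'_i$ differ by at most 1.

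If the mirror fixes $v$, the two distances are equal. Otherwise $v$ is adjacent to neither vertex, so it suffices to show that both distances are at most 3. Up to the mirror, there are three cases.

- For $v=\tau$, use the table.
- For $v=x_l$, use the paths $x_l\,y_{\{i,l\}}\,x_i$ and $x_l\,x'_l\,y'_{\{i,l\}}\,x'_i$.
- For $v=y_e$, go through $h_S$ for some $S\supseteq e\cup\{i\}$.

Therefore restoring the rung changes no distance from $v$. In other words, each query distinguishes at most two of the graphs $G_1,\dots,G_q$ from $G_0$.

Fix the random bits of an algorithm, and run it on $G_0$ for at most $T=\lfloor q/8\rfloor$ queries. For at least $3q/4$ indices $i$, its run on $G_i$ is identical up to that point. On all these inputs, it either makes more than $T$ queries or stops with a common output. A common output is correct for at most one of them.

Now average over the random bits and a uniformly random $i$. If the error probability is at most $1/3$, the algorithm makes more than $T$ queries with probability at least
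$$\frac34-\frac1q-\frac13\ \ge\ \frac13 .$$
So on some $G_i$ it makes $\Omega(q)=\Omega(\sqrt n)$ queries in expectation, while $\mathrm{OPT}(G_i)=O(\log n)$. ∎

Together with the upper bound of [8], this determines the randomized competitive ratio as $\sqrt n$ up to logarithmic factors.
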